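\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\bul}{\bullet}

\begin{document}

\title[Truncated chromatic symmetric functions of trees]{Truncations of the chromatic symmetric function that fail for almost all trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of the chromatic symmetric function is needed to distinguish trees. We call an ideal of symmetric functions blind if the pointed chromatic symmetric functions of two nonisomorphic rooted trees of the same order are congruent modulo it, and we prove that a product of blind ideals is blind. For the star basis, the path basis and every other chromatic basis built from trees, this gives a dichotomy. A set of coefficients that is closed under deleting parts either determines every rooted tree, or fails to determine almost every unrooted tree, and a simple criterion decides which. In particular, for all $k$ and $d$, the star coefficients with at most $k$ parts larger than $d$ fail to determine almost every tree.

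In the power sum basis we show that, for every $k$, almost every tree shares with arbitrarily many other trees all coefficients having at most $k$ parts larger than $1$. This strengthens a theorem of Aliste-Prieto, de Mier and Zamora. Stanley's question of whether the entire function distinguishes trees is not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When Stanley defined the chromatic symmetric function $X_G$ in \cite{Stan95}, he asked whether it distinguishes nonisomorphic trees. The question remains open; see \cite{OT} for a recent account. Positive results typically use a small part of the function. Martin, Morin and Wagner \cite{MMW} extracted the degree sequence and the path sequence of a tree from linear combinations of power sum coefficients, and Heil and Ji \cite{HeilJi} used a truncation of the power sum expansion to check all trees with at most $29$ vertices. Gonzalez, Orellana and Tomba \cite{GOT} reconstructed trees of small diameter from the leading partition in the star basis and the coefficients near it, and Zeng \cite{Zeng} has recently applied those coefficients to further families. It is therefore natural to ask which truncations of $X_T$ could possibly distinguish all trees.

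The known negative answers concern the power sum basis. The coefficients indexed by partitions with all parts at most $2$ record the matching polynomial, and by Schwenk's theorem \cite{Schwenk} they fail to determine almost every tree. Aliste-Prieto, de Mier and Zamora \cite{AMZ17} used solutions of the Prouhet--Tarry--Escott problem to show that, for each $k$, the coefficients indexed by partitions with at most $k$ parts do not distinguish trees, and they gave a second construction in \cite{AMZ21}. At the other extreme, Awan \cite{Awan} showed that counts of spanning forests with fewer than $\lfloor n/2\rfloor$ edges do not distinguish trees on $n$ vertices.

Our paper settles the truncation problem, in the sense of Theorem~\ref{the:dichotomy}, for every chromatic basis built from trees. Suppose that we keep the coefficients indexed by a set $\mathcal D$ of partitions that is closed under deleting parts. If $\mathcal D$ contains every partition with no part $1$, or every partition with no part $2$, then these coefficients of the pointed chromatic symmetric function determine every rooted tree. In all other cases, almost every tree shares these coefficients with arbitrarily many other trees. We also obtain new negative results in the power sum and elementary bases. These results limit the ways in which Stanley's question could have a positive answer, but they fall short of answering it. Our paper is organized as follows.

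Section~\ref{sec:bg} collects the background. In Section~\ref{sec:blind} we define blind ideals and prove in Theorem~\ref{the:product} that they are closed under products. In Section~\ref{sec:sources} we find three kinds of blind ideals, and in Section~\ref{sec:notblind} we find two ideals that are not blind. In Section~\ref{sec:almost} we pass to unrooted trees, proving the dichotomy in Theorem~\ref{the:dichotomy} and the results for the classical bases in Corollary~\ref{cor:pe}. Section~\ref{sec:further} describes some questions that our method leaves open.

\section{Background}\label{sec:bg}

For a partition $\lambda$, let $m_i(\lambda)$ be the number of parts equal to $i$. We say that $\lambda$ \emph{contains} $\mu$ if $m_i(\lambda)\ge m_i(\mu)$ for all $i$. We work in the algebra of symmetric functions $\Sym=\mathbb Q[p_1,p_2,\dots]$, where $p_i$ is the $i$th power sum, and we write $e_i$ for the $i$th elementary symmetric function. For an ideal $\fa$ of $\Sym$, we write $\fa[z]$ for the ideal of $\Sym[z]$ consisting of the polynomials with all coefficients in $\fa$.

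Let $G$ be a graph, and let $|G|$ denote its number of vertices, or \emph{order}. By \cite[Theorem 2.5]{Stan95}, its \emph{chromatic symmetric function} is
\begin{equation}\label{eq:X}
X_G=\sum_{A\subseteq E(G)}(-1)^{|A|}\prod_{K}p_{|K|},
\end{equation}
where $K$ ranges over the components of the graph $(V(G),A)$.

Choose, for each $i\ge 1$, a tree with $i$ vertices, and let $t_i$ be its chromatic symmetric function. By \eqref{eq:X}, $t_i$ is the sum of $(-1)^{i-1}p_i$ and a polynomial in $p_1,\dots,p_{i-1}$. Hence the $t_i$ are algebraically independent generators of $\Sym$, and the products $t_\lambda=t_{\lambda_1}t_{\lambda_2}\cdots$ form a basis. We call this a \emph{tree basis}. It is a special case of the chromatic bases of Cho and van Willigenburg \cite{CvW}. Choosing stars gives the \emph{star basis}, and choosing paths gives the \emph{path basis}. In every tree basis,
$$t_1=p_1\qquad\text{and}\qquad t_2=p_1^2-p_2.$$

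We write $\bul$ for the rooted tree with one vertex. Given rooted trees $B_1,\dots,B_j$, we write $[B_1,\dots,B_j]$ for the rooted tree obtained by joining a new root to the root of each $B_i$, and we call the $B_i$ its \emph{branches}. Two rooted trees are isomorphic exactly when they have the same multiset of branches up to isomorphism. For a rooted tree $R$, the symbol $X_R$ refers to the underlying unrooted tree.

\begin{definition}\label{def:Y}
The \emph{pointed chromatic symmetric function} of a rooted tree $R$ is
$$Y_R=\sum_{A\subseteq E(R)}(-1)^{|A|}z^{|K_0|}\prod_{K\ne K_0}p_{|K|}\ \in\ z\Sym[z],$$
where $K$ ranges over the components of $(V(R),A)$ and $K_0$ is the component containing the root. We also set
$$G_R=X_R-Y_R.$$
\end{definition}

Apart from a factor of $z$, the function $Y_R$ is the one defined by Pawlowski \cite{Paw}. Equivalent rooted invariants are studied in \cite{AWvW,AMZ21,LW}. Let $L:z\Sym[z]\to\Sym$ be the $\Sym$-linear map with $L(z^i)=p_i$. Then
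\begin{equation}\label{eq:XYG}
X_R=L(Y_R)\qquad\text{and}\qquad Y_R=G_R(0)-G_R.
\end{equation}
The following product rule is standard.

\begin{lemma}\label{lem:graft}
Let $Q$ and $R$ be rooted trees, and let $Q'$ be obtained from $Q$ by adding $R$ as a new branch at the root. Then $Y_{Q'}=Y_QG_R$. In particular,
$$Y_{[B_1,\dots,B_j]}=zG_{B_1}\cdots G_{B_j}.$$
\end{lemma}

\begin{proof}
In Definition~\ref{def:Y}, the sets $A$ that omit the new edge contribute $Y_QX_R$, and those that contain it contribute $-Y_QY_R$. The second statement follows by induction from $Y_\bul=z$.
\end{proof}

We say that \emph{almost every tree} has a property if the proportion of isomorphism classes of $n$-vertex trees having it tends to $1$ as $n\to\infty$. We will use the following theorem of Schwenk.

\begin{theorem}\cite{Schwenk}\label{the:Schwenk}
Fix a rooted tree $Q$. Almost every tree can be obtained by identifying the root of $Q$ with a vertex of another tree.
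\end{theorem}

\section{Blind ideals and their products}\label{sec:blind}

Discarding coefficients of a symmetric function often amounts to reducing it modulo an ideal. This suggests the following definition.

\begin{definition}\label{def:blind}
An ideal $\fa$ of $\Sym$ is \emph{blind} if there are nonisomorphic rooted trees $R$ and $S$ of the same order such that
$$Y_R\equiv Y_S \pmod{\fa[z]}.$$
We then call $(R,S)$ a \emph{witness} for $\fa$.
\end{definition}

By \eqref{eq:XYG}, the congruence is equivalent to $G_R\equiv G_S\pmod{\fa[z]}$. Any ideal containing a blind ideal is blind, with the same witness. The main result of this section goes in the opposite direction.

\begin{theorem}\label{the:product}
If $\fa$ and $\fb$ are blind ideals, then $\fa\fb$ is blind.
\end{theorem}

\begin{proof}
Let $(R_0,R_1)$ be a witness for $\fa$ and $(S_0,S_1)$ a witness for $\fb$. Put $Z_{ij}=[R_i,S_j]$ for $i,j\in\{0,1\}$. We will show that
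$$R=[Z_{00},Z_{11}]\qquad\text{and}\qquad S=[Z_{10},Z_{01}]$$
form a witness for $\fa\fb$.

These trees have the same order. If they were isomorphic, then $Z_{00}$ would be isomorphic to $Z_{10}$ or to $Z_{01}$. Comparing multisets of branches would give $R_0\cong R_1$ or $S_0\cong S_1$, a contradiction.

Define $\Phi:\Sym[z]\to\Sym[z]$ by $\Phi(f)=L(zf)-zf$. This map is $\Sym$-linear, so $\Phi(\fc[z])\subseteq\fc[z]$ for every ideal $\fc$ of $\Sym$. By Lemma~\ref{lem:graft} and \eqref{eq:XYG},
$$G_{Z_{ij}}=\Phi(G_{R_i}G_{S_j}).$$
Write $\alpha=G_{R_1}-G_{R_0}\in\fa[z]$ and $\beta=G_{S_1}-G_{S_0}\in\fb[z]$, and set
$$g=\Phi(G_{R_0}G_{S_0}),\qquad a=\Phi(\alpha G_{S_0}),\qquad b=\Phi(G_{R_0}\beta),\qquad c=\Phi(\alpha\beta).$$
Then $a\in\fa[z]$, $b\in\fb[z]$ and $c\in(\fa\fb)[z]$. By linearity,
$$G_{Z_{00}}=g,\qquad G_{Z_{10}}=g+a,\qquad G_{Z_{01}}=g+b,\qquad G_{Z_{11}}=g+a+b+c.$$
A second application of Lemma~\ref{lem:graft} gives
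$$Y_R-Y_S=z\bigl(g(g+a+b+c)-(g+a)(g+b)\bigr)=z(gc-ab),$$
and this lies in $(\fa\fb)[z]$.
\end{proof}

\begin{remark}\label{rem:PTE}
When the two witnesses coincide, the polynomials $G_{Z_{00}}$, $G_{Z_{10}}=G_{Z_{01}}$ and $G_{Z_{11}}$ form an arithmetic progression modulo $\fa^2[z]$. The construction then corresponds to the smallest Prouhet--Tarry--Escott identity, $0+2=1+1$. The idea of building trees from such identities is due to Aliste-Prieto, de Mier and Zamora \cite{AMZ17}. Theorem~\ref{the:product} applies it to arbitrary ideals, and to two different ideals at once.
\end{remark}

\section{Three sources of blind ideals}\label{sec:sources}

To apply Theorem~\ref{the:product} we need some blind ideals to multiply. Our first source is the chromatic symmetric functions of trees themselves. The construction below, which joins two differently rooted copies of one tree, appears in \cite{AMZ21} for a particular sequence of trees starting from the path on three vertices.

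\begin{proposition}\label{prop:tree}
If $C$ is a tree with at least three vertices, then the principal ideal $(X_C)$ is blind.
\end{proposition}

\begin{proof}
Let $u$ be a leaf of $C$ and let $v$ be a vertex of degree at least $2$. Write $C_u$ and $C_v$ for $C$ rooted at $u$ and at $v$. Let $R$ be obtained from $C_v$ by adding $C_u$ as a new branch at the root, and let $S$ be obtained from $C_u$ by adding $C_v$ as a new branch at the root.

Both trees have order $2|C|$. The root of $R$ has degree at least $3$ and the root of $S$ has degree $2$, so they are not isomorphic as rooted trees. By Lemma~\ref{lem:graft},
$$Y_R-Y_S=Y_{C_v}(X_C-Y_{C_u})-Y_{C_u}(X_C-Y_{C_v})=X_C\,(Y_{C_v}-Y_{C_u}).$$
Hence $(R,S)$ is a witness for $(X_C)$.
\end{proof}

The trees with one and two vertices give a blind ideal when taken together.

\begin{proposition}\label{prop:12}
The ideal $(t_1,t_2)=(p_1,p_2)$ is blind.
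\end{proposition}

\begin{proof}
We have $G_\bul=p_1-z$ and $G_{[\bul]}=t_2-z(p_1-z)$. Modulo $(p_1,p_2)$ these are $-z$ and $z^2$. By Lemma~\ref{lem:graft}, both $Y_{[\bul,\bul]}$ and $Y_{[[\bul]]}$ are congruent to $z^3$.
\end{proof}

\begin{example}
Let $R_0=[\bul,\bul]$ and $R_1=[[\bul]]$. The proof of Theorem~\ref{the:product} shows that the $15$-vertex rooted trees
$$[[R_0,R_0],[R_1,R_1]]\qquad\text{and}\qquad[[R_0,R_1],[R_0,R_1]]$$
form a witness for $(p_1,p_2)^2$. Their pointed chromatic symmetric functions therefore have the same coefficient of $z^jp_\lambda$ whenever $m_1(\lambda)+m_2(\lambda)\le 1$.
\end{example}

Our third ideal is of a different kind, since it contains the chromatic symmetric function of no tree.

\begin{proposition}\label{prop:j}
The ideal $\fj=(p_2,p_3,p_4,\dots)$ is blind.
\end{proposition}

\begin{proof}
Define a polynomial $g_R(t)$ for each rooted tree $R$ by
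$$g_\bul=1+t\qquad\text{and}\qquad g_{[B_1,\dots,B_j]}=1+t\,g_{B_1}\cdots g_{B_j}.$$
By \eqref{eq:X} we have $X_R\equiv p_1^{|R|}\pmod{\fj}$. So Lemma~\ref{lem:graft} and induction give
\begin{equation}\label{eq:g}
G_R\equiv p_1^{|R|}\,g_R(-z/p_1)\pmod{\fj[z]}.
\end{equation}
Let $A=[\bul,[[\bul]]]$ and $B=[[\bul,\bul]]$, of orders $5$ and $4$. We compute
\begin{align*}
g_{[\bul]}&=1+t+t^2,\\
g_A&=1+t(1+t)(1+t+t^2+t^3)=(1+t+t^2)(1+t^2+t^3),\\
g_B&=1+t\bigl(1+t(1+t)^2\bigr)=(1+t)(1+t^2+t^3).
\end{align*}
Thus $g_\bul\, g_A=g_{[\bul]}\,g_B$. The rooted trees $R=[\bul,A]$ and $S=[[\bul],B]$ both have order $7$ and satisfy $g_R=g_S$, so $G_R\equiv G_S\pmod{\fj[z]}$ by \eqref{eq:g}. Only $R$ has a branch of order $1$, so they are not isomorphic.
\end{proof}

\section{Two ideals that are not blind}\label{sec:notblind}

In this short section we show that the hypothesis on the order in Proposition~\ref{prop:tree} is necessary. We adapt the unique factorization argument by which rooted trees were reconstructed in \cite{AMZ21,LW}.

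\begin{proposition}\label{prop:notblind}
Let $\fa$ be $(t_1)$ or $(t_2)$. Then the class of $Y_R$ modulo $\fa[z]$ determines the rooted tree $R$ up to isomorphism. In particular, $\fa$ is not blind.
\end{proposition}

\begin{proof}
Write $\fa=(t_s)$ with $s\in\{1,2\}$. Reducing modulo $\fa$ substitutes $p_1=0$ if $s=1$, and $p_2=p_1^2$ if $s=2$. So $(\Sym/\fa)[z]$ is the polynomial ring in $z$ and the $p_i$ with $i\ne s$, and it has unique factorization. We use a bar to denote reduction.

For a rooted tree $B$ of order $m$, the polynomial $\overline{G_B}$ has degree $m$ in $z$, with leading term $(-z)^m$. Consequently, two such polynomials that are associates are equal. If $m>s$, then $\overline{G_B}$ is the sum of $(-1)^{m-1}p_m$ and a polynomial not involving $p_m$, so it is irreducible. For the remaining rooted trees we have
$$\overline{G_\bul}=-z\quad\text{if }s=1,$$
and
$$\overline{G_\bul}=p_1-z,\qquad \overline{G_{[\bul]}}=-z(p_1-z)\quad\text{if }s=2.$$

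The order of $R$ is the degree of $\overline{Y_R}$ in $z$, and we use induction on it. Suppose that $R$ has $a$ branches isomorphic to $\bul$ and, when $s=2$, that it has $b$ branches isomorphic to $[\bul]$. By Lemma~\ref{lem:graft},
$$\overline{Y_R}=
\begin{cases}
z(-z)^{a}\displaystyle\prod_{|B|>1}\overline{G_B}&\text{if }s=1,\\[12pt]
z(-z)^{b}(p_1-z)^{a+b}\displaystyle\prod_{|B|>2}\overline{G_B}&\text{if }s=2,
\end{cases}$$
where the products are over branches $B$ of $R$. The factors in these products are irreducible and have degree at least $2$ in $z$. Hence unique factorization determines $a$, $b$ and the multiset of the polynomials $\overline{G_B}$ with $|B|>s$. Each $\overline{G_B}$ determines $\overline{Y_B}$ by \eqref{eq:XYG}, and so it determines $B$ by the inductive hypothesis. We have recovered all the branches of $R$.
\end{proof}

\section{Almost all trees}\label{sec:almost}

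We now return to unrooted trees. Attaching a fixed rooted graph acts linearly on pointed chromatic symmetric functions, as in \cite[Section 6]{AWvW}, so it preserves congruences. Combining this with Schwenk's method of replacing limbs gives the following.

\begin{theorem}\label{the:almost}
Let $\fa$ be a blind ideal and let $r\ge1$. For almost every tree $T$ there are trees $T_1,\dots,T_r$ of order $|T|$ such that $T,T_1,\dots,T_r$ are pairwise nonisomorphic and
$$X_{T_i}\equiv X_T\pmod{\fa}\qquad\text{for }1\le i\le r.$$
\end{theorem}

\begin{proof}
Let $(R,S)$ be a witness for $\fa$, and let $m=|R|=|S|$. Apply Theorem~\ref{the:Schwenk} to the rooted tree whose branches are $r$ copies of $R$. It shows that almost every tree $T$ has a vertex $w$ such that $T$, rooted at $w$, has at least $r$ branches isomorphic to $R$. We may assume that $n=|T|>2m$. Designate $r$ of these branches, and let $Q$ be the rooted tree that remains when they are deleted. For $0\le i\le r$, let $T_i$ be obtained from $T$ by replacing $i$ of the designated branches by copies of $S$, so that $T_0=T$.

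By Lemma~\ref{lem:graft} and \eqref{eq:XYG},
$$X_{T_i}=L\bigl(Y_Q\,G_R^{\,r-i}\,G_S^{\,i}\bigr).$$
Since $G_R\equiv G_S\pmod{\fa[z]}$ and $L$ is $\Sym$-linear, these functions are all congruent modulo $\fa$.

It remains to show that the $T_i$ are pairwise nonisomorphic. A \emph{side} of an edge $e$ of a tree is a component obtained by deleting $e$, rooted at its endpoint of $e$. Let $N_i$ be the number of sides of edges of $T_i$ that are isomorphic to $R$. This is an isomorphism invariant of $T_i$. We examine the sides of order $m$.

An edge inside a designated branch has one side of order less than $m$ and one of order greater than $n-m>m$, so it has no side of order $m$. The edge joining $w$ to a designated branch has exactly one side of order $m$, namely that branch. For an edge of $Q$, the side containing $w$ has order greater than $m$, and the other side does not depend on $i$. Since $S\not\cong R$, it follows that $N_i=N_0-i$. These numbers are distinct, which completes the proof.
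\end{proof}

We can now prove the dichotomy. A set $\mathcal D$ of partitions is \emph{closed under deleting parts} if $\mu\in\mathcal D$ whenever some $\lambda\in\mathcal D$ contains $\mu$.

\begin{theorem}\label{the:dichotomy}
Fix a tree basis $\{t_\lambda\}$ and a set $\mathcal D$ of partitions that is closed under deleting parts.
\begin{enumerate}
\item[(a)] Suppose that $\mathcal D$ contains every partition with no part $1$, or every partition with no part $2$. Then every rooted tree $R$ is determined by the coefficients of $z^jt_\lambda$ in $Y_R$, for $j\ge1$ and $\lambda\in\mathcal D$.
\item[(b)] Otherwise, these coefficients do not determine all rooted trees. Moreover, for every $r$, almost every tree $T$ is one of $r+1$ pairwise nonisomorphic trees of the same order whose chromatic symmetric functions have the same coefficient of $t_\lambda$ for every $\lambda\in\mathcal D$.
\end{enumerate}
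\end{theorem}

\begin{proof}
For $s\in\{1,2\}$, the coefficients indexed by the partitions with no part $s$ determine the class of $Y_R$ modulo $(t_s)[z]$. So part (a) follows from Proposition~\ref{prop:notblind}.

For part (b), let $\fa$ be the span of the $t_\lambda$ with $\lambda\notin\mathcal D$. This is an ideal because $\mathcal D$ is closed under deleting parts. Two symmetric functions are congruent modulo $\fa$ exactly when their coefficients indexed by $\mathcal D$ agree. By Theorem~\ref{the:almost}, it suffices to show that $\fa$ is blind.

By assumption there are partitions $\mu,\nu\notin\mathcal D$ such that $\mu$ has no part $1$ and $\nu$ has no part $2$. Write
$$t_\mu=t_2^{\,a}\,t_{\mu'}\qquad\text{and}\qquad t_\nu=t_1^{\,b}\,t_{\nu'},$$
where all parts of $\mu'$ and $\nu'$ are at least $3$. Every monomial of degree $a+b+1$ in $t_1$ and $t_2$ is divisible by $t_2^{\,a}$ or by $t_1^{\,b}$. Therefore
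$$\fa\ \supseteq\ (t_{\mu'}t_{\nu'})\,(t_1,t_2)^{a+b+1}.$$
The right-hand side is a product of copies of $(t_1,t_2)$ and of ideals $(t_i)$ with $i\ge3$. These factors are blind by Propositions~\ref{prop:12} and~\ref{prop:tree}. Their product is blind by Theorem~\ref{the:product}, and hence so is $\fa$.
\end{proof}

\begin{corollary}\label{cor:hook}
Fix positive integers $k$, $d$ and $r$, and a tree basis, such as the star basis or the path basis. Almost every tree shares with $r$ other trees of the same order the coefficients of all $t_\lambda$ such that $\lambda$ has at most $k$ parts larger than $d$.
\end{corollary}

\begin{proof}
These partitions form a set that is closed under deleting parts. It omits the partition consisting of $k+1$ parts equal to $d+2$, which has no part $1$ and no part $2$. Apply Theorem~\ref{the:dichotomy}(b).
\end{proof}

Our last result concerns the power sum and elementary bases.

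\begin{corollary}\label{cor:pe}
Fix positive integers $k$ and $r$, and an integer $d\ge3$. Almost every tree is one of $r+1$ pairwise nonisomorphic trees of the same order whose chromatic symmetric functions agree, simultaneously, in
\begin{enumerate}
\item[(a)] the coefficient of $p_\lambda$ whenever $\lambda$ has at most $k$ parts larger than $1$,
\item[(b)] the coefficient of $p_\lambda$ whenever $m_1(\lambda)+m_i(\lambda)\le k$ for some $2\le i\le d$, and
\item[(c)] the coefficient of $e_\lambda$ whenever $m_3(\lambda)+\min\{m_1(\lambda),m_2(\lambda)\}\le k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $t_i$ to be the chromatic symmetric function of the star with $i$ vertices, and let
$$\fa=\fj^{\,k+1}\,(p_1,p_2)^{k+1}\,(t_3t_4\cdots t_d)^{k+1}.$$
This ideal is blind by Propositions~\ref{prop:tree}, \ref{prop:12} and~\ref{prop:j} together with Theorem~\ref{the:product}. By Theorem~\ref{the:almost}, it suffices to show that the listed coefficients vanish for every $f\in\fa$.

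Part (a) holds because $f\in\fj^{\,k+1}$. For part (b), equation \eqref{eq:X} gives
$$t_i=\sum_{j=0}^{i-1}(-1)^j\binom{i-1}{j}p_{j+1}\,p_1^{\,i-1-j}\ \in\ (p_1,p_i).$$
So $f\in(p_1,p_i)^{k+1}$ for every $2\le i\le d$, as required. For part (c), we have $t_3=3e_3+e_2e_1$, and $f$ is divisible by $t_3^{\,k+1}$. Hence every $e_\lambda$ occurring in $f$ is divisible by $e_3^{\,j}(e_2e_1)^{k+1-j}$ for some $0\le j\le k+1$. This forces $m_3(\lambda)+\min\{m_1(\lambda),m_2(\lambda)\}\ge k+1$.
\end{proof}

\begin{remark}
Up to sign, the coefficient of $p_\lambda$ in $X_T$ counts the sets of vertex-disjoint subtrees of $T$ whose orders are the parts of $\lambda$ larger than $1$. So Corollary~\ref{cor:pe}(a) says that almost every tree shares with other trees all counts of packings of at most $k$ subtrees of prescribed orders, with no bound on those orders. These counts include the coefficients with at most $k$ parts, treated in \cite{AMZ17,AMZ21}. They also include the counts of spanning forests with at most $k$ edges, although in \cite{Awan} the number of edges is allowed to grow with the order of the tree, whereas our $k$ is fixed.
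\end{remark}

\section{Further avenues}\label{sec:further}

The zero ideal is not blind, since pointed chromatic symmetric functions distinguish rooted trees \cite{AMZ21,LW}. So replacing a limb as in Theorem~\ref{the:almost} cannot by itself give a negative answer to Stanley's question. It would be interesting to describe all blind ideals. By Theorem~\ref{the:product}, the principal blind ideals are closed under products, and we do not know whether an irreducible homogeneous generator of one must be a scalar multiple of the chromatic symmetric function of a tree.

We also have no analogue of Theorem~\ref{the:dichotomy} for the power sum basis. An ideal generated by power sums is blind if it contains $p_1$ and one other power sum, or if it contains $\fj$. Our arguments do not decide the ideals $(p_{d+1},p_{d+2},\dots)$ for $d\ge2$, which correspond to truncating by the largest part, as in \cite{HeilJi}.

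Finally, Theorem~\ref{the:dichotomy}(a) is a statement about rooted trees, and it can fail without a root. Modulo $p_1$, each leaf is absorbed by its neighbour. So for a caterpillar with a leaf at every vertex of its spine, the class of $X_T$ depends only on the multiset of partitions obtained by coarsening the composition formed by the orders of the stars along the spine. By the work of Billera, Thomas and van Willigenburg \cite{BTvW}, this multiset is the same for $(2,4,2,6,4)$ and $(2,6,4,2,4)$, and the two caterpillars are not isomorphic. We do not know whether the coefficients indexed by partitions with no part $2$, in a tree basis, distinguish unrooted trees. A positive answer would settle Stanley's question.

\bibliographystyle{plain}
\begin{thebibliography}{10}

\bibitem{AWvW} F.~Aliniaeifard, V.~Wang and S.~van Willigenburg, The chromatic symmetric function of a graph centred at a vertex, \emph{Electron. J. Combin.} 31, P4.22 (2024).

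\bibitem{AMZ17} J.~Aliste-Prieto, A.~de Mier and J.~Zamora, On trees with the same restricted $U$-polynomial and the Prouhet--Tarry--Escott problem, \emph{Discrete Math.} 340, 1435--1441 (2017).

\bibitem{AMZ21} J.~Aliste-Prieto, A.~de Mier and J.~Zamora, On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial, \emph{Discrete Math.} 344, 112255 (2021).

\bibitem{Awan} S.~Awan, First-derivative chromatic symmetric reconstruction for proper trees, {\tt arXiv:2609.13464}.

\bibitem{BTvW} L.~Billera, H.~Thomas and S.~van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, \emph{Adv. Math.} 204, 204--240 (2006).

\bibitem{CvW} S.~Cho and S.~van Willigenburg, Chromatic bases for symmetric functions, \emph{Electron. J. Combin.} 23, P1.15 (2016).

\bibitem{GOT} M.~Gonzalez, R.~Orellana and M.~Tomba, The chromatic symmetric function in the star-basis, {\tt arXiv:2404.06002}.

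\bibitem{HeilJi} S.~Heil and C.~Ji, On an algorithm for comparing the chromatic symmetric functions of trees, \emph{Australas. J. Combin.} 75, 210--222 (2019).

\bibitem{LW} N.~Loehr and G.~Warrington, A rooted variant of Stanley's chromatic symmetric function, \emph{Discrete Math.} 347, 113805 (2024).

\bibitem{MMW} J.~Martin, M.~Morin and J.~Wagner, On distinguishing trees by their chromatic symmetric functions, \emph{J. Combin. Theory Ser. A} 115, 237--253 (2008).

\bibitem{OT} R.~Orellana and M.~Tomba, Proper implies improper for the chromatic symmetric function, {\tt arXiv:2611.18940}.

\bibitem{Paw} B.~Pawlowski, Chromatic symmetric functions via the group algebra of $S_n$, \emph{Algebr. Comb.} 5, 1--20 (2022).

\bibitem{Schwenk} A.~Schwenk, Almost all trees are cospectral, in \emph{New Directions in the Theory of Graphs}, Academic Press, 275--307 (1973).

\bibitem{Stan95} R.~Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111, 166--194 (1995).

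\bibitem{Zeng} Z.~Zeng, Multiplicity-isolated cores and chromatic symmetric reconstruction of trees, {\tt arXiv:2608.18179}.

\end{thebibliography}

\end{document}
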